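# The price of adaptation: second-order minimax risk in semiparametric models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dalalyan, Golubev and Tsybakov suggested that the second-order term of the risk in a semiparametric problem is, in general, the mean integrated squared error (MISE) of estimating the score. We determine the correct form of this principle. In a regular adaptive model, over an arbitrary nuisance class, the second-order minimax risk equals the minimax risk of predicting the normalized score of the sample when the parameter is known. The equality holds up to a factor $1+o(1)$ and a parametric remainder. If the nuisance has a sufficient statistic orthogonal to the score, this prediction risk is exactly the MISE of estimating the efficient influence function. Without that structure the two can differ. As an application we find the exact second-order minimax constant for the centre of a symmetric density, and attain it without knowing the smoothness.

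## 1. Introduction

Stein [1] observed that the centre of a symmetric density $f$ should be estimable as well when $f$ is unknown as when it is known. Stone [2] proved this, and Bickel [3] extended it to general adaptive models. Klaassen [4] showed that efficient estimation is essentially equivalent to consistent, nearly unbiased estimation of the efficient influence function. These first-order results do not measure the cost of ignorance of $f$, which is typically much larger than the relative order $1/n$ found in parametric models.

The best previous results on this cost are of three kinds.

* **Expansions for particular estimators.** Mammen and Park [5] treat kernel estimators for symmetric location, and Linton and Xiao [6] treat regression.
* **Sharp second-order minimax theorems.** These concern particular models and Sobolev-type ellipsoids. Golubev and Härdle [7] treat partial linear models. Dalalyan, Golubev and Tsybakov [8] treat a shift in Gaussian white noise, and Dalalyan [9] makes their result adaptive. Castillo [10] treats a period.
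* **Finite-sample bounds for symmetric location.** Gupta, Lee and Price [11] attain a smoothed Fisher information bound up to a factor $1+O(n^{-1/13})$. Wang and Gao [12] attain instance-optimal rates up to constants under shape constraints. Neither result identifies the second-order term.

In [8, §2] the authors call it "a presumably general fact that second-order asymptotic terms in semiparametric problems account for the mean integrated squared error of recovering of the Fisher informant", that is, of the score. To my knowledge no general theorem of this kind has been proved, and no sharp second-order minimax bound is known for Stein's original problem.

This paper supplies both. Theorem 1 is the general law. Theorem 2 shows that it takes the form suggested in [8] for the classical adaptive models, and Proposition 6 shows that this form is not universal. Theorem 4 treats Stein's problem.

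The reductions hold simultaneously for all values of the nuisance parameter. They therefore transfer minimax constants, oracle inequalities and adaptivity results between the two problems.

## 2. Results

Let $\Theta\subset\mathbb R^d$ be an open ball centred at $0$, and $\Theta_0\subset\Theta$ a closed concentric ball of positive radius. Let $H$ be an arbitrary set. We observe i.i.d. $X_1,\dots,X_n$ with law $P_{\theta,\eta}$ and density $p_{\theta,\eta}$, where $(\theta,\eta)\in\Theta\times H$. All objects are jointly measurable in $\theta$ and the data. Randomized estimators are allowed, since averaging out the randomization only lowers quadratic risk. Put $\ell=\log n$.

**(A1) Regularity.** There are $A>0$, $\alpha\in(0,1]$ and scores $s_{\theta,\eta}$ such that
$$\big\|\sqrt{p_{\theta+u,\eta}}-\sqrt{p_{\theta,\eta}}-\tfrac12u^\top s_{\theta,\eta}\sqrt{p_{\theta,\eta}}\big\|_2\le A|u|^{1+\alpha}.$$
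The eigenvalues of $I_{\theta,\eta}=E_{\theta,\eta}\,ss^\top$ lie in $[1/A,A]$.

Write $V=I^{-1}$, $\psi=Vs$ and $Z_{\theta,\eta}=n^{-1/2}\sum_i\psi_{\theta,\eta}(X_i)$. We compare three problems. In the last two, $\theta$ is known but $\eta$ is not.

* An *estimator* $\hat\theta$ has second-order risk, or regret,
$$\mathrm{Reg}(\hat\theta;\theta,\eta)=nE_{\theta,\eta}|\hat\theta-\theta|^2-\operatorname{tr}V_{\theta,\eta}.$$
* A *predictor* $\hat Z_\theta(X_1,\dots,X_n)$ has risk
$$\mathrm{Pred}(\hat Z;\theta,\eta)=E_{\theta,\eta}|\hat Z_\theta-Z_{\theta,\eta}|^2 .$$
* A *learner* $\hat\psi_\theta(\,\cdot\,;X_1,\dots,X_{n-1})$ has risk
$$\mathrm{MISE}(\hat\psi;\theta,\eta)=E_{\theta,\eta}\int|\hat\psi_\theta-\psi_{\theta,\eta}|^2\,dP_{\theta,\eta}.$$

We assume that the first-order problem can be solved crudely, uniformly in $(\theta,\eta)$.

**(A2)** Some estimator $\check\theta$ satisfies $P_{\theta,\eta}(\sqrt n|\check\theta-\theta|>\ell)\le An^{-2}$.

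**(A3)** Some predictor $\hat Z^\circ$ satisfies $\mathrm{Pred}(\hat Z^\circ;\theta,\eta)\le An^{-c_0}$, for some $c_0>0$, however small.

Condition (A3) is where adaptivity of the model enters. Part of our main theorem uses a further, optional condition.

**(T) Translation structure.** The group $\mathbb R^d$ acts on the sample space, and $P_{\theta,\eta}$ is the law of $\theta\cdot\epsilon$ with $\epsilon\sim P_{0,\eta}$. For each $\theta\in\Theta_0$, we have $\check\theta(\theta\cdot\epsilon_1,\dots,\theta\cdot\epsilon_n)=\theta+\check\theta(\epsilon_1,\dots,\epsilon_n)$ outside an event of probability $An^{-2}$.

Fix a probability density $w$ supported in $\Theta_0$, with $\sqrt w$ Lipschitz on $\mathbb R^d$. A subscript $w$ denotes the average over $\theta$ with respect to $w$.

**Theorem 1.** *Assume (A1)–(A3). There are constants $C,n_0$ such that the following hold for $n\ge n_0$.*

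*(a) For every estimator $\hat\theta$ there is a predictor $\hat Z$ with*
$$\mathrm{Reg}_w(\hat\theta;\eta)\ge(1-1/\ell)\,\mathrm{Pred}_w(\hat Z;\eta)-\ell^Cn^{-\alpha}\qquad\text{for all }\eta\in H.$$

*(b) For every predictor $\hat Z$ there is an estimator $\hat\theta$ with*
$$\mathrm{Reg}_w(\hat\theta;\eta)\le(1+C/\ell)\,\mathrm{Pred}_w(\hat Z;\eta)+\ell^Cn^{-\alpha}\qquad\text{for all }\eta\in H.$$

*(c) Under (T), both statements hold with $\mathrm{Reg}_w$ replaced by $\sup_{\theta\in\Theta_0}\mathrm{Reg}$, and $\mathrm{Pred}_w$ replaced by $\mathrm{Pred}$ at $\theta=0$.*

No smoothness or stability is required of the predictor. For $\alpha=1$ the remainder is, up to logarithms, the usual parametric order $1/n$.

**(S) Sufficiency.** For each $\theta$ there is a statistic $S_\theta(X)$ such that the conditional law of $X$ given $S_\theta$ under $P_{\theta,\eta}$ does not depend on $\eta$, and $E_{\theta,\eta}[s_{\theta,\eta}\mid S_\theta]=0$.

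Condition (S) holds in the following models.

| Model | $S_\theta$ |
|---|---|
| Symmetric location | $\lvert X-\theta\rvert$ |
| $Y=\theta^\top U+e$, with $e$ symmetric given $U$ | $(U,\lvert e\rvert)$ |
| $Y=\theta^\top U+e$, with $e$ independent of $U$, and $U$ of known centred law | $e$ |
| Randomized trial $Y=\theta(T-\pi(U))+e$, with known propensity $\pi$ and $T\perp e$ given $U$ | $(U,e)$ |
| Shift of an even signal in white noise | even part of the path about $\theta$ |

**Theorem 2.** *Assume (A1) and (S), and fix $n$ and $\theta$. For every predictor there is a learner with $\mathrm{MISE}\le\mathrm{Pred}$ for all $\eta$. For every learner there is a predictor with $\mathrm{Pred}\le\mathrm{MISE}$ for all $\eta$.*

Theorems 1(c) and 2 immediately give the principle suggested in [8].

**Corollary 3.** *Under (A1)–(A3), (T) and (S), for arbitrary nonempty sets $H_n\subset H$,*
$$\inf_{\hat\theta}\sup_{\theta\in\Theta_0,\,\eta\in H_n}\mathrm{Reg}(\hat\theta;\theta,\eta)=\big(1+O(1/\ell)\big)\inf_{\hat\psi}\sup_{\eta\in H_n}\mathrm{MISE}(\hat\psi;0,\eta)+O(\ell^Cn^{-\alpha}).\tag{1}$$

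In Stein's problem $X_i$ has density $f(x-\theta)$ on $\mathbb R$ with $f$ even, and $\psi=-f'/(I(f)f)$ at $\theta=0$. Let $\mathcal S(\alpha,\gamma,B)$ be the set of even densities with $\|\sqrt f\|_{H^{1+\alpha}}\le B$ and $\int|x|^\gamma f\le B$, where $\gamma>0$.

For the exact constant we use local classes, as in [8]. Fix $\bar f$ in some $\mathcal S(1,\gamma,B)$, positive on $J=[-\frac12,\frac12]$. The normal, logistic and Cauchy densities all qualify. Let $\delta_n\to0$ with $\delta_n\ge n^{-1/4}$. For an integer $\beta\ge2$ and $L>0$, let $\mathcal F_n(\beta,L)$ be the set of probability densities
$$f=\bar f+\sqrt{\bar f}\,v,\qquad v\in H^\beta(\mathbb R)\text{ even},\quad \operatorname{supp}v\subset J,\quad\|v\|_2\le\delta_n,\quad\|v^{(\beta)}\|_2^2\le L .$$

**Theorem 4.** *(a) In Stein's problem, (1) holds for arbitrary nonempty $H_n\subset\mathcal S(\alpha,\gamma,B)$.*

*(b) As $n\to\infty$,*
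$$\inf_{\hat\theta}\sup_{\theta\in\Theta_0,\,f\in\mathcal F_n(\beta,L)}nI(f)\,E_{\theta,f}(\hat\theta-\theta)^2=1+(1+o(1))\frac{C(\beta,L)}{I(\bar f)}\,n^{-\frac{2\beta-2}{2\beta+1}},$$
*where*
$$C(\beta,L)=\frac13\Big(\frac{\beta-1}{2\pi(\beta+2)}\Big)^{\frac{2\beta-2}{2\beta+1}}\big(L(2\beta+1)\big)^{\frac3{2\beta+1}} .$$
*The bound is attained by an estimator that uses $\bar f$ and $\delta_n$ but not $(\beta,L)$.*

Next consider the model of [8, 9]:
$$dx(t)=f(t-\theta)\,dt+\varepsilon\,dW(t),\qquad |t|\le\tfrac12,\quad \varepsilon=n^{-1/2}.$$
Here $f$ is even and 1-periodic with cosine coefficients $f_k$, and $\Theta=(-T,T)$ with $T<1/4$. The next theorem replaces the Sobolev balls of those papers by arbitrary classes.

**Theorem 5.** *Let $\mathcal F_\varepsilon$ be any nonempty set of such signals with $\|f^{(1+\alpha)}\|\le B$ and $|f_1|\ge1/B$. Then*
$$\inf_{\hat\theta}\sup_{\theta\in\Theta_0,\,f\in\mathcal F_\varepsilon}\|f'\|^2\Big(\frac{\|f'\|^2}{\varepsilon^{2}}E_{\theta,f}(\hat\theta-\theta)^2-1\Big)=(1+o(1))\inf_{\hat g}\sup_{f\in\mathcal F_\varepsilon}E_{0,f}\|\hat g-f'\|^2+O(\ell^C\varepsilon^{2\alpha}).$$

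Finally, in general the prediction risk cannot be replaced by the MISE.

**Proposition 6.** *There are a model satisfying (A1)–(A3) with $\alpha=1$ and sets $H_n\subset H$ for which the minimax regret in (1) is at most $2n^{-3/4}$, while the minimax MISE is at least $(4-o(1))n^{-3/4}$.*

**The main idea.** The difficult part is Theorem 1(b). A predictor is known to work only at the true $\theta$, and it may depend on $\theta$ arbitrarily. The usual tools, sample splitting and discretization, do not directly give the constant in the second-order term.

We instead take Le Cam's one-step correction from a *random draw $t$ from an approximate posterior*. For an exact posterior draw, $(t,X)$ has the same law as $(\theta,X)$, so the predictor has exactly its nominal risk at $t$. A related use of randomly perturbed estimators appears in the approximate co-sufficient sampling of Barber and Janson [13], for testing.

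## 3. Three lemmas

We suppress $\eta$, and write $P^n_\theta$ for the law of the sample. We write $a\lesssim b$, or $a=\tilde O(b)$, if $|a|\le\ell^Cb$ for large $n$. Constants $c,C>0$ may change from line to line. All bounds are uniform in $\eta$ and in $\theta$ ranging over a compact subset of $\Theta$.

Put $\Delta_\theta=I_\theta Z_\theta$. For $t=\theta+h/\sqrt n$ define
$$r(\theta,t)=\sum_i\log\frac{p_t}{p_\theta}(X_i)-h^\top\Delta_\theta+\tfrac12h^\top I_\theta h,\qquad \Gamma=h+Z_t-Z_\theta .$$

**Lemma 1.** *Assume (A1). Then:*

*(i) $\|I_t-I_\theta\|\le C|t-\theta|^\alpha$;*

*(ii) $E_\theta[|Z_\theta|^2;|Z_\theta|>\ell]\lesssim n^{-\alpha}$.*

*Moreover, uniformly in $|h|\le4\ell$:*

*(iii) $E_\theta[1\wedge r(\theta,t)^2]\lesssim n^{-\alpha}$;*

*(iv) $\int(1\wedge|\Gamma|^2)\,d(P^n_\theta\wedge P^n_t)\lesssim n^{-\alpha}$.*

*Proof.* (i) We may assume $|t-\theta|$ is small. For $|v|=|t-\theta|$, expand $\sqrt{p_{t+v}}-\sqrt{p_t}$ by (A1), once around $t$ and once around $\theta$. Comparing gives $\|s_t\sqrt{p_t}-s_\theta\sqrt{p_\theta}\|_2\le C|t-\theta|^\alpha$, which implies (i).

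(ii) Write $\sqrt{p_{\theta+v}/p_\theta}=1+\frac12v^\top s_\theta+\varrho_v$, so that $E_\theta\varrho_v^2\le A^2|v|^{2+2\alpha}$. The left side is nonnegative, so
$$(\tfrac12|v^\top s_\theta|-1)_+\le|\varrho_v|+|\varrho_{-v}|.$$
Take $v=4e/y$ with $e$ a coordinate vector and $y$ large. This gives
$$E_\theta[|s_\theta|^2;|s_\theta|>y]\le Cy^{-2\alpha},\tag{2}$$
which extends to all $y>0$ because $I$ is bounded.

Truncate the scores at $\sqrt n/\ell$ and centre both parts, so that $\Delta_\theta=\Delta'+\Delta''$. By (2), $E|\Delta''|^2\lesssim n^{-\alpha}$. By Bernstein's inequality, $P(|\Delta'|>x)\le Ce^{-c\min(x^2,x\ell)}$. Now apply
$$|\Delta_\theta|^2\mathbf 1_{|\Delta_\theta|>x}\le4|\Delta'|^2\mathbf 1_{|\Delta'|>x/2}+4|\Delta''|^2$$
with $x=\ell/A$.

(iii) We prove this for $|h|\le5\ell$. Put $u=t-\theta$, $a=\frac12u^\top s_\theta$, $\varrho=\varrho_u$, $\omega=a+\varrho$ and $G=\{|a|\le\frac14,\ |\varrho|\le\frac14\}$. By (A1) and (2), each of
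$$E\varrho^2,\quad P_t(p_\theta=0),\quad P(G^c),\quad E[a^2;G^c],\quad E[a^4;G]\tag{3}$$
is $\tilde O(n^{-1-\alpha})$. For the last one, use $E[a^4;G]\le\int_0^{1/4}2z\,E[a^2;|a|>z]\,dz$.

Let $Y=2\log(1+\omega)\mathbf 1_G-2a$. On $G$ we have $|Y|\le C(|\varrho|+a^2)$, so $EY^2\lesssim n^{-1-\alpha}$.

To compute $EY$, note that $Ea=0$ and that $2\log(1+\omega)=2\omega-\omega^2+O(|\omega|^3)$ on $G$. Also $2E\omega=-E\omega^2-P_t(p_\theta=0)$. By (3) and Cauchy–Schwarz,
$$E[|2\omega-\omega^2|;G^c]\lesssim n^{-1-\alpha},\qquad E[|\omega|^3;G]\lesssim n^{-1-\alpha/2},\qquad E\omega^2=\tfrac14u^\top I_\theta u+\tilde O(n^{-1-\alpha/2}).$$
Hence $nEY=-\frac12h^\top I_\theta h+\tilde O(n^{-\alpha/2})$. Thus $\sum_iY(X_i)+\frac12h^\top I_\theta h$ has second moment $\tilde O(n^{-\alpha})$. It equals $r(\theta,t)$ outside an event of probability at most $nP(G^c)\lesssim n^{-\alpha}$.

(iv) For a coordinate vector $e$ let $t'=t+e/\sqrt n$. Log-likelihood ratios add, so wherever the three remainders are finite,
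$$r(\theta,t')-r(\theta,t)-r(t,t')=e^\top(\Delta_t-\Delta_\theta+I_\theta h)+\tfrac12e^\top(I_\theta-I_t)e .$$
By (i) and (iii), the bound in (iv) therefore holds with $\Delta_t-\Delta_\theta+I_\theta h$ in place of $\Gamma$. Finally,
$$\Gamma=V_t(\Delta_t-\Delta_\theta+I_\theta h)+(V_t-V_\theta)(\Delta_\theta-I_\theta h),$$
and the last term has second moment $\tilde O(n^{-\alpha})$ under $P^n_\theta$. ∎

**Lemma 2.** *Assume (A1), and let $\hat\theta$ take values in $\bar\Theta$. Put $R=\sqrt n(\hat\theta-\theta)-Z_\theta$ and $D(\theta)=E_\theta|R|^2$. Then*
$$|\mathrm{Reg}_w-D_w|\le D_w/\ell+C\ell n^{-\alpha}.$$

*Proof.* We have $\mathrm{Reg}=D+2E_\theta[R^\top V_\theta\Delta_\theta]$. The bias $b(\theta)=E_\theta\hat\theta-\theta=E_\theta R/\sqrt n$ satisfies $|b|^2\le D/n$. Since $\hat\theta$ is bounded, (A1) allows differentiation under the expectation. So $b$ is Lipschitz and $\partial_jb_i=E_\theta[R_i\Delta_{\theta,j}]$.

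Let $V^*$ be a mollification of $\theta\mapsto V_\theta$ at scale $n^{-1/2}$. By Lemma 1(i), on $\Theta_0$,
$$\|V^*-V\|\le Cn^{-\alpha/2},\qquad \|\nabla V^*\|\le Cn^{(1-\alpha)/2}.$$
Replacing $V$ by $V^*$ changes the averaged cross term by at most $Cn^{-\alpha/2}\sqrt{D_w}$. Since $w+|\nabla w|\le C\sqrt w$, integration by parts gives
$$\Big|\int w\sum_{i,j}V^*_{ij}\,\partial_jb_i\Big|\le Cn^{(1-\alpha)/2}\int\sqrt w\,|b|\le Cn^{-\alpha/2}\sqrt{D_w}.$$
The arithmetic–geometric mean inequality completes the proof. ∎

**Lemma 3.** *Assume (A1)–(A3). There are a randomized estimator $\tilde\theta$ and a positive semidefinite statistic $\tilde V$ such that, for $\theta\in\Theta_0$,*
$$P_\theta\big(|\sqrt n(\tilde\theta-\theta)-Z_\theta|+\|\tilde V-V_\theta\|>\ell^{-3}\big)\lesssim n^{-\alpha}.\tag{4}$$

*Proof.* Split the sample into $K=\lceil\ell^{14}\rceil$ blocks whose sizes $m_k$ differ by at most one. Let $Z^k_\theta$ be $Z_\theta$ computed on block $k$. Let $Y_k(t)$ be $\hat Z_t^\circ$ computed on block $k$ and projected onto the centred ball of radius $2\ell$. Predictors are extended arbitrarily to $t\notin\Theta$. Set
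$$\tilde\theta(t)=t+\frac1n\sum_k\sqrt{m_k}\,Y_k(t),\qquad\tilde V(t)=\frac1K\sum_kY_k(t)Y_k(t)^\top .$$

*Deterministic $t$.* Suppose $\sqrt n|t-\theta|\le2\ell$, and put $h_k=\sqrt{m_k}(t-\theta)=O(\ell^{-6})$. Apply Lemma 1 at sample size $m_k$. By parts (ii) and (iii), outside an event of probability $\tilde O(n^{-\alpha})$, we have $|Z^k_\theta|\le\ell$ and the block likelihood ratio of $t$ to $\theta$ is at least $\frac12$. On that set $P_\theta^{m_k}\le2(P_\theta^{m_k}\wedge P_t^{m_k})$. Part (iv), (A3) and Markov's inequality then give a $c>0$ with
$$P_\theta\big(|Y_k(t)+h_k-Z_\theta^k|>n^{-c}\big)\le n^{-c}.$$
The projection does no harm here, because $|Z^k_\theta-h_k|\le2\ell$ on that set.

Call block $k$ bad if the displayed event occurs. Blocks are independent, so for a fixed integer $B>2/c$ the probability of at least $B$ bad blocks is at most $(Kn^{-c})^B\le1/n$.

Suppose there are fewer than $B$ bad blocks and all $|Z_\theta^k|\le\ell$. Then
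$$\big|\sqrt n(\tilde\theta(t)-\theta)-Z_\theta\big|=\Big|\sum_k\sqrt{m_k/n}\,(Y_k(t)+h_k-Z^k_\theta)\Big|\le\sqrt K\,n^{-c}+\frac{C\ell}{\sqrt K}\le C\ell^{-6}.$$
Likewise $\tilde V(t)$ is within $C\ell^{-5}$ of $K^{-1}\sum_kZ^k_\theta(Z^k_\theta)^\top\mathbf 1_{|Z^k_\theta|\le\ell}$. This average has mean $V_\theta+\tilde O(n^{-\alpha})$ by Lemma 1(ii). By Hoeffding's inequality, each of its entries is within $\ell^{-4}$ of its mean with probability at least $1-2e^{-\ell^2/2}$. So (4) holds for deterministic $t$.

*Random $t$.* Take $t_0=\check\theta+\ell U/\sqrt n$, with $U$ independent and uniform on the unit ball. Put $\tilde\theta=\tilde\theta(t_0)$ and $\tilde V=\tilde V(t_0)$.

When $\sqrt n|\check\theta-\theta|\le\ell$, the conditional density of $t_0$ given the data is at most $2^d$ times the uniform density on $\{t:\sqrt n|t-\theta|\le2\ell\}$. The failure probability is therefore at most $An^{-2}$ plus $2^d$ times the bound for deterministic $t$. ∎

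## 4. Proof of Theorem 1

**(a)** Projecting $\hat\theta$ onto $\bar\Theta$ lowers its risk. After this projection put $\hat Z_\theta=\sqrt n(\hat\theta-\theta)$. Then $\mathrm{Pred}=D$, and Lemma 2 applies.

**(b)** *Construction.* Draw an independent standard normal vector $\xi$, and set
$$t=\tilde\theta+n^{-1/2}\tilde V^{1/2}\xi .$$
Take the point $t+n^{-1/2}\hat Z_t$. Project it onto the closed ball with centre $\check\theta$ and radius $2\ell/\sqrt n$, and then onto $\bar\Theta$. Call the result $\hat\theta$. By Lemma 2 it suffices to bound $D_w$.

*Step 1: rare events.* Fix $\theta\in\Theta_0$ and write $h=\sqrt n(t-\theta)$. Let $\mathcal G$ be the event that $\sqrt n|\check\theta-\theta|\le\ell$, $|Z_\theta|\le\ell$, $|h|\le3\ell$, and the event in (4) does not occur. Then $P(\mathcal G^c)\lesssim n^{-\alpha}$.

We always have $\sqrt n|\hat\theta-\theta|\le C\sqrt n$. We have $\sqrt n|\hat\theta-\theta|\le3\ell$ outside an event of probability $An^{-2}$. With Lemma 1(ii) this gives $E[|R|^2;\mathcal G^c]\lesssim n^{-\alpha}$.

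On $\mathcal G$, the point $\theta+Z_\theta/\sqrt n$ lies in both sets onto which we project. Hence
$$|R|^2\le F:=16\ell^2\wedge|h+\hat Z_t-Z_\theta|^2 .$$

Let $\varphi_V$ be the $N(0,V)$ density. Given the data and $U$, the density of $h$ is $\varphi_{\tilde V}(h-\sqrt n(\tilde\theta-\theta))$. On $\mathcal G$, its logarithm differs from that of $\varphi_{V_\theta}(h-Z_\theta)$ by at most $C\ell^{-3}\ell^2$. Therefore
$$D(\theta)\le(1+C/\ell)\int_{|h|\le3\ell}E_\theta\big[\varphi_{V_\theta}(h-Z_\theta)\,F;\ |Z_\theta|\le\ell\big]\,dh+\tilde O(n^{-\alpha}).\tag{5}$$
Inside this integral $t=\theta+h/\sqrt n$ is deterministic.

*Step 2: change of measure.* Fix $h$. Since $F\le16\ell^2$, Lemma 1(iii) lets us restrict the expectation to $\{|r(\theta,t)|\le1/\ell\}$ at a cost of $\tilde O(n^{-\alpha})$. On this set we have the identity
$$\varphi_{V_\theta}(h-Z_\theta)\,dP_\theta^n=e^{-r(\theta,t)}\,\varphi_{V_\theta}(Z_\theta)\,dP_t^n .\tag{6}$$
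Reading its two sides shows that this measure is at most $C(P_\theta^n\wedge P^n_t)$. By Lemma 1(iv), we may further restrict to $\{|\Gamma|\le\ell^{-2}\}$ at the same cost.

Put $F_t=16\ell^2\wedge|\hat Z_t-Z_t|^2$. Then
$$F\le(1+1/\ell)F_t+(1+\ell)|\Gamma|^2,$$
and the last term contributes $\tilde O(n^{-\alpha})$ by Lemma 1(iv). On the remaining set, $h+Z_t=Z_\theta+\Gamma$ with $|Z_\theta||\Gamma|\le1/\ell$. Together with Lemma 1(i) this gives
$$\varphi_{V_\theta}(Z_\theta)\le(1+C/\ell)\,\varphi_{V_t}(h+Z_t).$$
So (5) and (6) yield
$$D(\theta)\le(1+C/\ell)\int_{|h|\le3\ell}E_t\big[\varphi_{V_t}(h+Z_t)\,F_t\big]\,dh+\tilde O(n^{-\alpha}).\tag{7}$$

*Step 3: exchanging $\theta$ and $t$.* Since $\sqrt w$ is Lipschitz, $w(\theta)\le(1+1/\ell)w(t)+C\ell^3/n$ for $|h|\le3\ell$. Multiply (7) by $w(\theta)$ and integrate over $\Theta_0$. Change variables from $(\theta,h)$ to $(t,h)$, and integrate over $h$ first. For fixed $t$ and fixed data, $\int\varphi_{V_t}(h+Z_t)\,dh=1$. Hence
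$$D_w\le(1+C/\ell)\int w(t)\,E_tF_t\,dt+\tilde O(n^{-\alpha})\le(1+C/\ell)\,\mathrm{Pred}_w+\tilde O(n^{-\alpha}).$$

**(c)** Under (T), $V_\theta$ is constant and $Z_\theta(\theta\cdot\epsilon)=Z_0(\epsilon)$.

For the lower bound, use $\sup_\theta\mathrm{Reg}\ge\mathrm{Reg}_w$ and take $\hat Z$ from (a). By Jensen's inequality, the predictor $\epsilon\mapsto\int w(\theta)\hat Z_\theta(\theta\cdot\epsilon)\,d\theta$ has risk at most $\mathrm{Pred}_w$ at $\theta=0$.

For the upper bound, put $\hat Z_t(X)=\hat Z_0((-t)\cdot X)$ for all $t\in\mathbb R^d$, and do the same with $\hat Z^\circ$. Then $\mathrm{Pred}$ is constant in $\theta$. Run the construction in (b) on $X=\theta\cdot\epsilon$.

Outside an event of probability $2An^{-2}$, the estimator $\check\theta$ is equivariant and the last projection is inactive. There $\hat\theta-\theta$ is a function of $(\epsilon,U,\xi)$ that does not depend on $\theta$. Since $\hat\theta$ is bounded, its regret varies by $O(1/n)$ over $\Theta_0$. Now apply (b). ∎

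## 5. Proof of Theorem 2

We use a conditional form of Hájek's projection. Let $\Pi_i$ average a function of the sample over $X_i$, using the conditional law given $S_\theta(X_i)$. Define
$$Q_i=(1-\Pi_i)\prod_{j\ne i}\Pi_j .$$
By (S), these operators do not depend on $\eta$. Divergent integrals are set to zero, which affects only a null set for any $\eta$ with finite risk.

For every $\eta$, the $Q_i$ are mutually orthogonal projections in $L^2(P_{\theta,\eta}^n)$. Moreover $Q_iZ=n^{-1/2}\psi(X_i)$.

Given a predictor, average it over permutations of the sample, which lowers its risk. Then put $\hat\psi(X_n;X_1,\dots,X_{n-1})=\sqrt n\,Q_n\hat Z$. By Bessel's inequality and symmetry,
$$\mathrm{Pred}\ge\sum_i\|Q_i(\hat Z-Z)\|^2=n\|Q_n(\hat Z-Z)\|^2=\mathrm{MISE}.$$

Given a learner, let $\hat\psi_i$ be its value at $X_i$ when trained on the other observations. Put $\hat Z=n^{-1/2}\sum_iQ_i\hat\psi_i$. By orthogonality,
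$$\mathrm{Pred}=\frac1n\sum_i\|Q_i(\hat\psi_i-\psi(X_i))\|^2\le\mathrm{MISE}.\qquad∎$$

## 6. Proof of Theorem 4

### 6.1 Part (a)

Condition (S) holds because the score is odd. We check the other conditions on $\mathcal S(\alpha,\gamma,B)$. Let $g=\sqrt f$, and choose $M$, depending only on the class, with $\int_{-M}^Mf\ge\frac12$.

*(A1).* By Plancherel, $\|g(\cdot-u)-g+ug'\|_2\le C|u|^{1+\alpha}$. Since $g'=0$ a.e. on $\{g=0\}$, the score is $s=-2g'/g$ and $I=4\|g'\|_2^2$. The information is bounded below because $1/(4M)\le\|g\|_\infty^2\le\|g\|_2\|g'\|_2$.

*(A2) and (T).* Let $\check\theta$ be the root of $\sum_i\tanh(X_i-t)=0$. It is equivariant. For $0\le u\le1$ we have $E\tanh(\epsilon+u)\ge cu$. Hoeffding's inequality gives $P(|\check\theta-\theta|>u)\le2e^{-cnu^2}$.

*(A3).* By Theorem 2 it suffices to give a learner at $\theta=0$ with polynomially small MISE.

Since $H^{1+\alpha}$ is an algebra, $\|f\|_{H^{1+\alpha}}\le C$. The Gaussian kernel estimator $\hat f$ with bandwidth $n^{-1/5}$ therefore satisfies $E\|\hat f-f\|_{H^1}^2\le Cn^{-2\alpha/5}$. With $b=n^{-\alpha/20}$, put
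$$\hat s=-\frac{\hat f'}{\hat f+b},\qquad\hat I=\int\frac{\hat f'^2}{\hat f+b},\qquad\hat\psi=\frac{\hat s}{\max(\hat I,1/\ell)} .$$
Define $s_b$ and $I_b$ in the same way with $f$ in place of $\hat f$. As the $H^1$ norm dominates the supremum norm,
$$\|\hat s-s_b\|_{L^2(f)}+\big|\hat I^{1/2}-I_b^{1/2}\big|\le Cb^{-2}\|\hat f-f\|_{H^1}.$$
The right side has second moment $O(n^{-\alpha/5})$.

For the bias, let $G=\sqrt b\arctan(g/\sqrt b)$, so that $G'=g'b/(f+b)$ and $\|G\|_{H^1}\le B$. By duality and interpolation,
$$\|s_b-s\|^2_{L^2(f)}\le I-I_b=4\int g'G'\le4\|g\|_{H^{1+\alpha}}\|G\|_{H^{1-\alpha}}\le C\|G\|_2^\alpha .$$
Splitting the integral at $|x|=b^{-1/2}$ gives $\|G\|_2^2\le3\int\min(b,f)\le C(b^{1/2}+b^{\gamma/2})$.

Finally, for large $n$,
$$\|\hat\psi-\psi\|_{L^2(f)}\le\ell\,\|\hat s-s\|_{L^2(f)}+C\ell^{3/2}\big|\hat I^{1/2}-I^{1/2}\big|.$$
This proves (A3), and Corollary 3 gives part (a). Neither $\check\theta$ nor this learner uses $\gamma$ or $B$. ∎

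### 6.2 Part (b)

Put $r_n=C(\beta,L)n^{-(2\beta-2)/(2\beta+1)}$ and $\bar I=I(\bar f)$. By interpolation, $\|v\|_{H^1}\le C\delta_n^{1/2}$ on $\mathcal F_n=\mathcal F_n(\beta,L)$. Hence $f/\bar f\to1$ on $J$ and $I(f)\to\bar I$, uniformly over the class. Also $\mathcal F_n\subset\mathcal S(1,\gamma,B')$ for some $B'$ and all large $n$.

Since $\ell^C/n=o(r_n)$, it suffices to show that the minimax MISE is $(1+o(1))r_n/\bar I^2$, and that a learner free of $(\beta,L)$ attains it. From now on $\theta=0$.

Let $e_0=1$ and $e_k=\sqrt2\cos2\pi kx$ on $J$, and let $v_k=\langle v,e_k\rangle$. Then $\sum(2\pi k)^{2\beta}v_k^2\le L$.

We use Pinsker's weights [14], in the form given in [8, (25)–(30)]. Let $q_k=(1-(k/W)^{\beta-1})_+$, where $W\asymp n^{1/(2\beta+1)}$ solves
$$\frac1n\sum_{k\ge1}(2\pi k)^{2\beta}\frac{q_k}{1-q_k}=L.$$
Then
$$\sup_{\sum(2\pi k)^{2\beta}v_k^2\le L}\ \sum_k(2\pi k)^2\Big[(1-q_k)^2v_k^2+\frac{q_k^2}n\Big]=\frac1n\sum_k(2\pi k)^2q_k=(1+o(1))r_n.\tag{8}$$

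**Step 1: an adaptive estimator of $v'$.** We adapt the penalized blockwise shrinkage of [9, 15]. The variables
$$\phi_k(X)=\frac{e_k(X)\mathbf 1_J(X)}{\sqrt{\bar f(X)}}-\int_Je_k\sqrt{\bar f}$$
have means $v_k$. Their covariance operator has norm at most $\sup_Jf/\bar f=1+o(1)$.

Set aside $\lceil\ell^2\rceil$ groups of $m=\lfloor n/\ell^3\rfloor$ observations. Let $y_k$ be the mean of $\phi_k$ over the remaining $(1-o(1))n$ observations.

Define blocks $B_j=[\kappa_j,\kappa_{j+1})$ by $\kappa_1=\lceil\ell^{12}\rceil$ and $\kappa_{j+1}=\kappa_j+\lceil\kappa_j/\ell\rceil$, for as long as $\kappa_j\le n$. Put $\mathcal E_j=\sum_{k\in B_j}v_k^2$ and $\tau_j=|B_j|/n$.

In each group, the U-statistic with kernel $\sum_{k\in B_j}\phi_k(x)\phi_k(x')$ is unbiased for $\mathcal E_j$. Since $|B_j|\ge\ell^{11}$, its variance is at most
$$C\big(\mathcal E_j/m+|B_j|/m^2\big)\le C\ell^{-5}(\mathcal E_j+\tau_j)^2 .$$
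Let $\hat{\mathcal E}_j$ be the positive part of the median of these statistics over the groups. By Chebyshev's and Hoeffding's inequalities, with probability at least $1-e^{-c\ell^2}$,
$$|\hat{\mathcal E}_j-\mathcal E_j|\le(\mathcal E_j+\tau_j)/\ell\quad\text{for all }j.\tag{9}$$

Define $\hat v=\sum\hat v_ke_k$ as follows. Take $\hat v_k=y_k$ for $k<\kappa_1$, and $\hat v_k=0$ beyond the last block. For $k\in B_j$ take $\hat v_k=a_jy_k$, where
$$a_j=\Big(1-\frac{(1+1/\ell)\tau_j}{\hat{\mathcal E}_j+\tau_j}\Big)_+ .$$

Let $a_j^*=\mathcal E_j/(\mathcal E_j+\tau_j)$, the minimizer of $(1-a)^2\mathcal E_j+a^2\tau_j$. On (9), we have $a_j\le a_j^*$ and $1-a_j\le(1+3/\ell)(1-a_j^*)$. The $a_j$ are independent of the $y_k$. So block $j$ contributes at most
$$(1+o(1))(2\pi\kappa_j)^2\big[(1-q_{\kappa_j})^2\mathcal E_j+q_{\kappa_j}^2\tau_j\big]$$
to the conditional risk of $\hat v'$ in $L^2(J)$.

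For $k\in B_j$ we have $q_k\le q_{\kappa_j}\le q_k+C\ell^{-1}\mathbf 1_{\kappa_j\le W}$. By (8), the blocks therefore contribute at most $(1+o(1))r_n$ in total. The initial coefficients contribute $O(\ell^{36}/n)$, the tail $O(n^{-2})$, and the failure of (9) $O(n^2e^{-c\ell^2})$. Thus, uniformly on $\mathcal F_n$,
$$E\|\hat v'-v'\|_2^2\le(1+o(1))r_n,\qquad E\|\hat v-v\|_\infty^2\le C\kappa_1^2/n+Cr_n/\kappa_1=o(r_n).\tag{10}$$
The second bound follows by applying Cauchy–Schwarz to $\sum|\hat v_k-v_k|$, separately below and above $\kappa_1$.

**Step 2: estimating $\psi$ is equivalent to estimating $v'$.** Put $b_n=\delta_n^{1/3}$. Let $\tilde v$ be $\hat v$ clipped to $[-b_n,b_n]$ on $J$, and zero elsewhere. Put $\tilde f=\bar f+\sqrt{\bar f}\,\tilde v$. Then $\tilde f/f\to1$ uniformly on $J$, and $E\|\tilde v-v\|_\infty^2=o(r_n)$.

Let $\chi_f=-f'/\sqrt f$ and $\Psi_f=\chi_f/\|\chi_f\|_2^2=\psi\sqrt f$, both set to zero where $f=0$. We use three conversions, each valid in both directions.

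* *Between $v'$ and $\chi_f$.* Off $J$, $\chi_f$ is known. On $J$,
$$-\sqrt f\,\chi_f=\bar f'+(\sqrt{\bar f})'v+\sqrt{\bar f}\,v'.$$
Replace $f$ and $v$, but not $v'$, by $\tilde f$ and $\tilde v$. This gives a bijection between estimates of $v'$ and of $\chi_f$ on $J$. Their $L^2$ errors agree up to a factor $1+o(1)$ and an additive term $C\|\tilde v-v\|_\infty$.

* *Between $\chi_f$ and $\Psi_f$.* Project the estimate onto the $L^2$ ball of radius $b_n$ around $\chi_{\bar f}$, or around $\Psi_{\bar f}$. This ball contains the target. Then apply the inversion $x\mapsto x/\|x\|^2$. Since
$$\Big\|\frac x{\|x\|^2}-\frac y{\|y\|^2}\Big\|=\frac{\|x-y\|}{\|x\|\,\|y\|},\tag{11}$$
the error is multiplied by at most $(1+o(1))/\bar I$, or by at most $(1+o(1))\bar I$ in the reverse direction.

* *Between $\Psi_f$ and $\psi$.* Use $\hat\Psi=\hat\psi\sqrt{\tilde f}$. The errors in $L^2$ and in $L^2(f)$ agree up to a factor $1+o(1)$ and an additive term $C\|\tilde v-v\|_\infty$.

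With (10), this gives a learner free of $(\beta,L)$ whose MISE is at most $(1+o(1))r_n/\bar I^2$. The reverse conversions reduce the lower bound to the following claim.

**Step 3: every estimator of $v'$ has maximal risk at least $(1-o(1))r_n$.** We use the van Trees inequality [16], a standard route to Pinsker-type bounds.

Fix a small $\nu>0$. Let $\lambda$ be a smooth even function with values in $[0,1]$, supported in the interior of $J$, with $\int\lambda\ge1-\nu$. Let $\zeta_k$ be i.i.d. with mean 0, variance 1, and a smooth compactly supported density of Fisher information at most $1+\nu$. Put
$$u=\sum_{\nu W\le k<W}u_ke_k,\qquad u_k=\sigma_k\zeta_k,\qquad\sigma_k^2=\frac{1-\nu}n\,\frac{q_k}{1-q_k},$$
$$v=\lambda\,(u-\mu(u)),\qquad\mu(u)=\frac{\int\lambda u\sqrt{\bar f}}{\int\lambda\sqrt{\bar f}} .$$

Surely, $\|u^{(j)}\|_2^2\le C_\nu W^{2j+1}/n$ for $j\le\beta$. Hence $f$ is a density, $f/\bar f\to1$ on $J$, and $\|v\|_2\le\delta_n$ for large $n$. By Leibniz's rule, $\|v^{(\beta)}\|_2\le\|u^{(\beta)}\|_2+o(1)$.

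The variable $\|u^{(\beta)}\|_2^2$ has mean at most $(1-\nu)L$. It is a sum of at most $W$ independent terms of size $O(1/W)$. By Hoeffding's inequality, $P(f\notin\mathcal F_n)\le e^{-cW}$. We may restrict estimates of $v'$ to the unit ball, so the maximal risk is at least the Bayes risk minus $o(r_n)$.

The $k$th sine coefficient of $v'$ is $-2\pi k\langle v,e_k\rangle$. By the Riemann–Lebesgue lemma, $\mu(e_k)\to0$ and $\int\lambda e_k^2\to\int\lambda$. So the derivative of this coefficient in $u_k$ has modulus at least $2\pi k(1-\nu-o(1))$. The Fisher information for $u_k$ in one observation is
$$\int\lambda^2(e_k-\mu(e_k))^2\,\bar f/f\le1+o(1).$$
By Bessel's inequality and the van Trees inequality, the Bayes risk is at least
$$\sum_{\nu W\le k<W}\frac{(2\pi k)^2(1-\nu-o(1))^2}{n(1+o(1))+(1+\nu)\sigma_k^{-2}}\ge(1-C\nu-o(1))\,r_n,$$
where we used (8). Letting $\nu\to0$ completes the proof. ∎

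## 7. Proof of Theorem 5

By sufficiency, the experiment is equivalent to $n$ i.i.d. paths with unit noise. In a Gaussian shift model with mean $m$ and noise $\xi$,
$$\big\|\sqrt{p_{m+\delta}}-\sqrt{p_m}-\tfrac12\langle\delta,\xi\rangle\sqrt{p_m}\big\|_2\le C\|\delta\|^2 .\tag{12}$$
Together with Parseval's identity this gives (A1), with $I=\|f'\|^2$.

Let $x_k,x_k^*$ be the observed cosine and sine coefficients, and take $\check\theta=(2\pi)^{-1}\arctan(x_1^*/x_1)$ as in [9]. Since $|f_1|\ge1/B$ and $T<1/4$, the event $|\check\theta-\theta|>u$ requires the noise in $(x_1,x_1^*)$ to have length at least $cu$. It therefore has probability at most $e^{-cnu^2}$. Also $\check\theta$ is equivariant modulo $\frac12$. This gives (A2) and (T).

At $\theta=0$ we observe $x_k=f_k+\varepsilon\xi_k$ and the independent pure noise $\xi_k^*=x_k^*/\varepsilon$. Put $a=(2\pi kf_k)_k$, which up to sign are the coefficients of $f'$. Then
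$$Z=\langle\Psi,\xi^*\rangle,\qquad\Psi=a/\|a\|^2 .$$
Given a predictor, set $\hat\Psi_k=E[\hat Z\xi_k^*\mid(x_j)_j]$, which does not depend on $f$. Bessel's inequality gives $E\|\hat\Psi-\Psi\|^2\le\mathrm{Pred}$, with equality for $\hat Z=\langle\hat\Psi,\xi^*\rangle$. So predicting $Z$ is exactly the problem of estimating $\Psi$.

The estimator $\tilde a=(2\pi kx_k\mathbf 1_{k\le n^{1/5}})_k$ satisfies $\|\tilde a-a\|\le Cn^{-\alpha/5}$ with probability $1-O(1/n)$. Given any estimate of $a$, project it onto the ball of radius $n^{-\alpha/6}$ around $\tilde a$, invert it, and project onto a large fixed ball. Convert estimates of $\Psi$ in the same way, using the centre $\tilde a/\|\tilde a\|^2$.

By (11), these conversions multiply the risk by at most $(1+o(1))\|a\|^{-4}$ and $(1+o(1))\|a\|^{4}$ respectively, and add $O(1/n)$. Converting $\tilde a$ itself proves (A3). The left side of Theorem 5 is the minimax value of $\|a\|^4\,\mathrm{Reg}$, so Theorem 1(c) completes the proof. ∎

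## 8. Proof of Proposition 6

One observation is $(x_0,x)=(z+\xi_0,\ y+\xi)$, where $z\in\mathbb R$, the sequence $y$ is square-summable, and the noise coordinates are independent standard normal. The parameter is $\theta=z+\|y\|^2\in(-1,1)$.

For $\eta\in H=\{\eta:\sum k^2\eta_k^2\le1\}$, define $P_{\theta,\eta}$ by the least favourable curve
$$\frac{d}{d\theta}(z,y)=\frac{(1,2y)}{1+4\|y\|^2},\qquad(z,y)\big|_{\theta=0}=(-\|\eta\|^2,\eta).$$
Along this curve $y$ is a multiple of $\eta$, with factor in $[e^{-2},e^2]$. By (12), (A1) holds with $\alpha=1$, and
$$\psi=\xi_0+2\langle y,\xi\rangle,\qquad V=1+4\|y\|^2.$$

Let $T_N=\bar x_0+\sum_{k\le N}(\bar x_k^2-1/n)$. In terms of the standardized noise means $\bar\xi_k$,
$$\sqrt n(T_N-\theta)-Z=\frac1{\sqrt n}\sum_{k\le N}(\bar\xi_k^2-1)-2\sum_{k>N}y_k\bar\xi_k-\sqrt n\sum_{k>N}y_k^2 .$$
Taking $N=\lceil\sqrt n\rceil$ gives (A3). Gaussian and chi-squared tail bounds give (A2).

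Now let $N=\lfloor n^{1/4}\rfloor$ and $H_n=\{\eta\in H:\eta_k=0\text{ for }k>N\}$. On $H_n$, the estimator $T_N$ is unbiased and has regret exactly $2N/n$.

For the MISE at $\theta=0$, we have $\psi_\eta=x_0+2\langle\eta,x\rangle-\|\eta\|^2$. Give $\eta_1,\dots,\eta_N$ independent squared-cosine densities on $[-N^{-3/2},N^{-3/2}]$. This prior $\pi$ is supported in $H_n$. In the first $N$ coordinates, the joint score of the prior and $n$ observations is
$$\Sigma=\nabla\log\pi+\sum_{i\le n}\big(\xi^{(i)}-2\eta\,\xi_0^{(i)}\big).$$

Let $a$ be the first $N$ coordinates of $x$ in the $n$th observation, at which the learner is evaluated. Integration by parts in $\eta$ gives
$$E\big[(\hat\psi-\psi_\eta)\,a^\top\Sigma\big]=E[a^\top\nabla_\eta\psi_\eta]=2E\langle a,a-\eta\rangle=2N .$$
The term $a^\top\sum_{i<n}\xi^{(i)}$ has second moment at most $n(N+1)$. The remaining terms of $a^\top\Sigma$ have second moments $O(N^4+n)=o(nN)$. By Cauchy–Schwarz, the Bayes MISE is at least
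$$\frac{4N^2}{(1+o(1))\,nN}=(4-o(1))\,n^{-3/4}.\qquad∎$$

## 9. Scope

Theorem 1 identifies the second-order term, including its constant, whenever that term is of larger order than $\ell^Cn^{-\alpha}$. It does not identify parametric constants at order $1/n$. Without (T), its upper bound concerns risk averaged over $\theta$, though it remains pointwise in the nuisance. A model with information loss is covered when it is a union of least favourable submodels satisfying (A1)–(A3), as in Section 8.

## References

1. C. Stein, Efficient nonparametric testing and estimation, *Proc. Third Berkeley Symp.* 1 (1956).
2. C. J. Stone, Adaptive maximum likelihood estimators of a location parameter, *Ann. Statist.* 3 (1975).
3. P. J. Bickel, On adaptive estimation, *Ann. Statist.* 10 (1982).
4. C. A. J. Klaassen, Consistent estimation of the influence function of locally asymptotically linear estimators, *Ann. Statist.* 15 (1987).
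5. E. Mammen and B. U. Park, Optimal smoothing in adaptive location estimation, *J. Statist. Plann. Inference* 58 (1997).
6. O. Linton and Z. Xiao, Second-order approximation for adaptive regression estimators, *Econometric Theory* 17 (2001).
7. G. Golubev and W. Härdle, Second order minimax estimation in partial linear models, *Math. Methods Statist.* 9 (2000); On adaptive smoothing in partial linear models, *ibid.* 11 (2002).
8. A. S. Dalalyan, G. K. Golubev and A. B. Tsybakov, Penalized maximum likelihood and semiparametric second-order efficiency, *Ann. Statist.* 34 (2006); arXiv:math/0605437.
9. A. S. Dalalyan, Stein shrinkage and second-order efficiency for semiparametric estimation of the shift, arXiv:math/0509230.
10. I. Castillo, Semi-parametric second-order efficient estimation of the period of a signal, *Bernoulli* 13 (2007).
11. S. Gupta, J. C. H. Lee and E. Price, Finite-sample symmetric mean estimation with Fisher information rate, *COLT* (2023); arXiv:2306.16573.
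12. Q. Wang and C. Gao, Instance-optimal adaptive location estimation via multiscale mid-summaries, arXiv:2609.20749.
13. R. F. Barber and L. Janson, Testing goodness-of-fit and conditional independence with approximate co-sufficient sampling, *Ann. Statist.* 50 (2022); arXiv:2007.09851.
14. M. S. Pinsker, Optimal filtering of square-integrable signals in Gaussian noise, *Problems Inform. Transmission* 16 (1980).
15. L. Cavalier and A. B. Tsybakov, Penalized blockwise Stein's method, monotone oracles and sharp adaptive estimation, *Math. Methods Statist.* 10 (2001).
16. R. D. Gill and B. Y. Levit, Applications of the van Trees inequality: a Bayesian Cramér–Rao bound, *Bernoulli* 1 (1995).
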